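\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cum}{\mathcal{C}^{\boxplus}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\os}{\overline{\sigma}}

\begin{document}

\title{\textbf{A Short Proof of the Characterization of\\ Free Type $W$ Distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\os$ be a probability measure on $[0,\infty)$ and let $\w$ be the Wigner
distribution. A theorem of P\'erez-Abreu and Sakuma states that $\os\boxtimes\w$
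is free infinitely divisible exactly when $\os\boxtimes\os$ is free regular, and
that the two free cumulant transforms then differ by the substitution
$z\mapsto z^{2}$. A direct proof is given, with no condition on moments, support
or atoms. Each of the two properties is shown to be equivalent to an equation on
a real interval, and the second equation is the real part of the first. The
correspondence between symmetric and free regular distributions, on which the
original proof rests, is not used. It is recovered afterwards from the same lemmas.
\end{abstract}

\tableofcontents

\section{Introduction}

We write $\cP$ for the Borel probability measures on $\R$, $\cP_{+}$ for those
carried by $\R_{+}=[0,\infty)$, and $\cP_{s}$ for the symmetric ones. The laws
that are infinitely divisible for the free additive convolution $\boxplus$ form
the class $I^{\boxplus}$. Its symmetric members form $I_{s}^{\boxplus}$, and its
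free regular members, which correspond to the laws of classical subordinators,
form $I_{r+}^{\boxplus}$.

In classical probability, a variance mixture of the Gaussian law is infinitely
divisible whenever the random variance is, but the converse fails \cite{Ke71}. In
free probability the Gaussian law is replaced by the Wigner distribution
\[
\w(\dx)=\frac{1}{2\pi}\sqrt{4-x^{2}}\,1_{(-2,2)}(x)\,\dx ,
\]
and the mixtures are the free multiplicative convolutions $\os\boxtimes\w$ with
$\os\in\cP_{+}$. Those that belong to $I^{\boxplus}$ are called \textit{free type
$W$ distributions}. P\'erez-Abreu and Sakuma \cite[Theorem 22]{PAS12} found that
here the converse does hold:
\begin{equation}
\os\boxtimes\w\in I_{s}^{\boxplus}
\quad\Longleftrightarrow\quad
\os\boxtimes\os\in I_{r+}^{\boxplus}. \label{equiv}
\end{equation}
They also identified the free cumulant transform of the first law in terms of
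that of the second. The purpose of this note is to prove their theorem more simply.

The original proof has three stages. First, the relation $\Cum_{\rho}(uS_{\rho}(u))=u$
between the free cumulant transform and the $S$-transform is established on a
suitable complex region \cite[Lemma 2]{PAS12}. Next, the description of the
generating triplets of symmetric laws is used to set up a correspondence between
$I_{s}^{\boxplus}$ and $I_{r+}^{\boxplus}$ \cite[Theorem 12]{PAS12}. Finally, for
each implication in \eqref{equiv}, the correspondence supplies an auxiliary law.
This law is identified with the given one by cancelling a cumulant transform and
appealing to uniqueness for the $S$-transform.

A second route follows from earlier work of Benaych-Georges \cite{BG10} on
rectangular free convolutions, taken at ratio one. He proves an identity between
$R$-transforms for compactly supported laws, extends it by weak continuity,
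matches two L\'evy--Khintchine formulas, and obtains positivity from the
Bercovici--Pata limit theorem. Arizmendi, Hasebe and Sakuma \cite{AHS13}
reformulate the correspondence of \cite{PAS12} in terms of squares of symmetric
laws and interpret it combinatorially. The recent papers \cite{Ki26,KPZ26} quote
it in that form.

Our proof rests on two observations. The first is that the equation
$h(uS_{\rho}(u))=u$, on an arbitrarily short interval $(-\varepsilon,0)$, is not
only necessary but also \emph{sufficient} for an analytic function $h$ to be the
cumulant transform of $\rho$. So a candidate can be tested directly on the given
law. The second is that the real part of \emph{any} free L\'evy--Khintchine
formula on the imaginary axis is a regular L\'evy--Khintchine formula in $z^{2}$.
So nothing has to be known about the triplet of a symmetric law. As a result, the
proof needs no correspondence theorem, no auxiliary law, no uniqueness theorem for
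triplets or $S$-transforms, no matching of complex domains and no approximation.
Besides the definitions, it uses only the free L\'evy--Khintchine theorem and the
identity theorem for analytic functions.

The formulas themselves are not new. The relation $\Cum_{\rho}(uS_{\rho}(u))=u$
goes back to Nica and Speicher \cite{NS97}. The partial fraction identity in
Lemma \ref{even} and the idea of squaring the $S$-transform are taken from
\cite{PAS12}. The $S$-transform of a symmetric law is due to Arizmendi and
P\'erez-Abreu \cite{APA09}, and it is restricted to real arguments also in
\cite{KS21,AHK25}.

The note is arranged as follows. Section 2 contains the definitions and the
standard facts that we quote. Section 3 proves the two observations, and Section 4
deduces the theorem. Section 5, which is not needed for that proof, recovers the
correspondence between $I_{s}^{\boxplus}$ and $I_{r+}^{\boxplus}$.

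\section{Background on Free Convolutions and Notation}

\subsection{The cumulant transform and $\boxplus$-infinite divisibility}

Let $\C^{+}$ and $\C^{-}$ be the open upper and lower half-planes. The
\textbf{Cauchy transform}
\[
G_{\rho}(\zeta)=\int_{\R}\frac{\rho(\dx)}{\zeta-x}
\]
of $\rho\in\cP$ is analytic and interchanges $\C^{+}$ and $\C^{-}$. If
$\rho\in\cP_{+}$, it is also analytic and negative on $(-\infty,0)$, and so it maps
$\C\setminus\R_{+}$ into itself. By \cite{BV93}, $G_{\rho}$ has an analytic right
inverse $G_{\rho}^{-1}:D_{\rho}\to\C^{+}$ on a truncated cone
$D_{\rho}\subset\C^{-}$ with vertex $0$. The \textbf{free cumulant transform} is
\[
\Cum_{\rho}(z)=zG_{\rho}^{-1}(z)-1,\qquad z\in D_{\rho}.
\]

Let $\cL$ be the set of functions
\begin{equation}
f(z)=bz+az^{2}+\int_{\R}\Big(\frac{1}{1-zx}-1-zx1_{[-1,1]}(x)\Big)\nu(\dx),
\qquad z\in\C\setminus\R, \label{LK}
\end{equation}
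where $b\in\R$, $a\geq0$, and $\nu$ is a measure with $\nu(\{0\})=0$ and
$\int\min(1,x^{2})\,\nu(\dx)<\infty$. Let $\cL_{+}$ be the set of functions
\begin{equation}
g(z)=az+\int_{(0,\infty)}\Big(\frac{1}{1-zx}-1\Big)\lambda(\dx),
\qquad z\in\C\setminus\R_{+}, \label{RLK}
\end{equation}
where $a\geq0$ and $\lambda$ is a measure on $(0,\infty)$ with
$\int\min(1,x)\,\lambda(\dx)<\infty$. Locally uniformly in $z$, the integrands are
$O(\min(1,x^{2}))$ and $O(\min(1,x))$, respectively. Hence $f$ and $g$ are
analytic. They also commute with complex conjugation.

We quote the \textbf{free L\'evy--Khintchine theorem} \cite[Theorem 5.10]{BV93}
in the form given in \cite{BNT06}.

\begin{proposition}\label{BV}
A law $\rho\in\cP$ belongs to $I^{\boxplus}$ if and only if some $f\in\cL$ extends
$\Cum_{\rho}$.
\end{proposition}

By definition \cite{PAS12}, a law $\sigma\in\cP_{+}$ is \textbf{free regular} if
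some $g\in\cL_{+}$ extends $\Cum_{\sigma}$. Such a law is in $I^{\boxplus}$, since
\eqref{RLK} is a special case of \eqref{LK}. The extensions $f$ and $g$ are unique
by the identity theorem and conjugation, and they are again denoted by
$\Cum_{\rho}$ and $\Cum_{\sigma}$.

\subsection{The $S$-transform and the convolution $\boxtimes$}

Let $\rho\neq\delta_{0}$ belong to $\cP_{+}$ or to $\cP_{s}$, and put
$\Psi_{\rho}(z)=z^{-1}G_{\rho}(z^{-1})-1$. For $y>0$ we have, in the two cases,
\[
\Psi_{\rho}(-y)=-\int\frac{yx}{1+yx}\,\rho(\dx)
\qquad\text{and}\qquad
\Psi_{\rho}(-iy)=-\int\frac{y^{2}x^{2}}{1+y^{2}x^{2}}\,\rho(\dx).
\]
Each expression decreases continuously and strictly from $0$ to $\rho(\{0\})-1$ as
$y$ runs over $(0,\infty)$. Thus $\Psi_{\rho}$ has an inverse $\chi_{\rho}$, which
is a homeomorphism from $(\rho(\{0\})-1,0)$ onto the negative real half-axis in
the first case and onto the negative imaginary half-axis in the second. The
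\textbf{$S$-transform} is $S_{\rho}(u)=\chi_{\rho}(u)(1+u)/u$. At the point
$\zeta=1/\chi_{\rho}(u)$ these definitions read
\begin{equation}
\zeta G_{\rho}(\zeta)-1=u,\qquad G_{\rho}(\zeta)=uS_{\rho}(u). \label{param}
\end{equation}
The Wigner distribution satisfies $G_{\w}(\zeta)^{2}=\zeta G_{\w}(\zeta)-1$, so
\eqref{param} gives $S_{\w}(u)^{2}=1/u$.

Let $\rho_{1}\in\cP_{+}$ and $\rho_{2}\in\cP_{+}$ (respectively
$\rho_{2}\in\cP_{s}$), both different from $\delta_{0}$. Their \textbf{free
multiplicative convolution} $\rho_{1}\boxtimes\rho_{2}$ is the law in $\cP_{+}$
(respectively $\cP_{s}$), different from $\delta_{0}$, such that for some
$\varepsilon>0$
\begin{equation}
S_{\rho_{1}\boxtimes\rho_{2}}(u)=S_{\rho_{1}}(u)S_{\rho_{2}}(u),
\qquad -\varepsilon<u<0. \label{prod}
\end{equation}
This is the definition used in \cite{PAS12}. It agrees with the definition by free
operators; see \cite{BV93,APA09}, or \cite[Theorem 1.1]{AHK25}. If one factor is
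$\delta_{0}$, the convolution is $\delta_{0}$.

\section{Two Lemmas on Cumulant Transforms}

\subsection{A test on an interval}

The first lemma recognizes a cumulant transform from the $S$-transform.

\begin{lemma}\label{test}
Let $\rho\neq\delta_{0}$ and $0<\varepsilon\leq1-\rho(\{0\})$. Assume either that
$\rho\in\cP_{s}$ and $h$ is analytic on $\C^{-}$, or that $\rho\in\cP_{+}$ and $h$
is analytic on $\C\setminus\R_{+}$. Then $h$ extends $\Cum_{\rho}$ if and only if
\[
h(uS_{\rho}(u))=u,\qquad -\varepsilon<u<0 .
\]
\end{lemma}

\begin{proof}
The function $E(\zeta)=h(G_{\rho}(\zeta))-\zeta G_{\rho}(\zeta)+1$ is analytic on
a connected open set $\Omega$, namely $\C^{+}$ in the first case and
$\C\setminus\R_{+}$ in the second. By the definition of $\Cum_{\rho}$ and by
\eqref{param},
\[
E\big(G_{\rho}^{-1}(z)\big)=h(z)-\Cum_{\rho}(z),\qquad
E\big(1/\chi_{\rho}(u)\big)=h(uS_{\rho}(u))-u .
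\]
The points $G_{\rho}^{-1}(z)$, $z\in D_{\rho}$, fill an open subset of $\Omega$,
and the points $1/\chi_{\rho}(u)$, $-\varepsilon<u<0$, fill a half-line in
$\Omega$. By the identity theorem, each of the two conditions is equivalent to
$E\equiv0$.
\end{proof}

\subsection{Even parts}

Write $\nu^{(2)}$ for the image of a measure $\nu$ under $x\mapsto x^{2}$.

\begin{lemma}\label{even}
(a) For each $f\in\cL$ there is $g\in\cL_{+}$ with $f(z)+f(-z)=2g(z^{2})$ on
$\C\setminus\R$.\newline
(b) For each $g\in\cL_{+}$, the function $z\mapsto g(z^{2})$ belongs to $\cL$.
\end{lemma}

\begin{proof}
(a) The terms of \eqref{LK} that are linear in $z$ cancel, and
$\frac{1}{1-zx}+\frac{1}{1+zx}=\frac{2}{1-z^{2}x^{2}}$. So we may take $g$ with
the same $a$ and with $\lambda=\nu^{(2)}$. The integrability conditions on $\nu$
and on $\nu^{(2)}$ are the same.

(b) Define $f$ by \eqref{LK} with the same $a$, with $b=0$, and with the symmetric
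measure $\nu$ for which $\nu^{(2)}=\lambda$. Then $f$ is even, and the computation
in (a) gives $f(z)=g(z^{2})$.
\end{proof}

\section{The Characterization of Free Type $W$ Distributions}

We can now prove \cite[Theorem 22]{PAS12}.

\begin{theorem}\label{main}
Let $\os\in\cP_{+}$, and put $\sigma=\os\boxtimes\os$ and $\mu=\os\boxtimes\w$.
Then $\mu\in I_{s}^{\boxplus}$ if and only if $\sigma\in I_{r+}^{\boxplus}$. When
this holds,
\begin{equation}
\Cum_{\mu}(z)=\Cum_{\sigma}(z^{2}),\qquad z\in\C\setminus\R. \label{square}
\end{equation}
\end{theorem}

\begin{proof}
If $\os=\delta_{0}$, then $\mu=\sigma=\delta_{0}$ and both transforms vanish.
Otherwise choose $\varepsilon$ so that \eqref{prod} holds for both convolutions,
and put $z_{u}=uS_{\mu}(u)$ for $-\varepsilon<u<0$. Since $\mu$ is symmetric,
$z_{u}$ is purely imaginary. Moreover,
\begin{equation}
z_{u}^{2}=u^{2}S_{\os}(u)^{2}S_{\w}(u)^{2}=uS_{\sigma}(u). \label{key}
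\end{equation}

Suppose that $\mu\in I_{s}^{\boxplus}$. By Proposition \ref{BV}, some $f\in\cL$
extends $\Cum_{\mu}$, and Lemma \ref{test} gives $f(z_{u})=u$. Taking complex
conjugates gives $f(-z_{u})=u$. With $g\in\cL_{+}$ as in Lemma \ref{even}(a), we get
\[
g(uS_{\sigma}(u))=g(z_{u}^{2})=\tfrac12\big(f(z_{u})+f(-z_{u})\big)=u .
\]
By Lemma \ref{test}, $g$ extends $\Cum_{\sigma}$. Thus $\sigma\in I_{r+}^{\boxplus}$.

Conversely, suppose that $g\in\cL_{+}$ extends $\Cum_{\sigma}$. The function
$f(z)=g(z^{2})$ is in $\cL$ by Lemma \ref{even}(b). By \eqref{key} and Lemma
\ref{test},
\[
f(z_{u})=g(uS_{\sigma}(u))=u .
\]
By Lemma \ref{test} again, $f$ extends $\Cum_{\mu}$. This is \eqref{square}, and
$\mu\in I_{s}^{\boxplus}$ by Proposition \ref{BV}.
\end{proof}

\begin{remark}
The Wigner distribution enters only through \eqref{key}. The same proof therefore
applies to any $\mu\in\cP_{s}$ and $\sigma\in\cP_{+}$, different from $\delta_{0}$,
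with $S_{\sigma}(u)=uS_{\mu}(u)^{2}$ for small $u<0$. This is the setting of
\cite[Theorem 2.2]{AHS13}, where $\mu^{(2)}$ is the free multiplicative convolution
of $\sigma$ with the standard free Poisson law.
\end{remark}

\section{Symmetric and Free Regular Distributions}

For completeness, we show that the two lemmas also give \cite[Theorem 12]{PAS12}.
In this section only, we use three further standard facts \cite{BV93,BNT06}. A law
is determined by its cumulant transform. Every $f\in\cL$ is the cumulant transform
of a law. The triplet $(a,\nu,b)$ in \eqref{LK} is unique, so that the L\'evy
measure $\nu_{\rho}$ of $\rho\in I^{\boxplus}$ is well defined.

\begin{theorem}\label{corr}
A law $\mu\in\cP$ belongs to $I_{s}^{\boxplus}$ if and only if, for some
$\sigma\in I_{r+}^{\boxplus}$, the function $z\mapsto\Cum_{\sigma}(z^{2})$ extends
$\Cum_{\mu}$. In that case $\nu_{\mu}$ is symmetric and
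$\nu_{\sigma}=\nu_{\mu}^{(2)}$.
\end{theorem}

\begin{proof}
Let $\rho\in\cP$ and $f\in\cL$. The argument with $E$ on $\C^{+}$ in Lemma
\ref{test}, followed by conjugation, shows that $f$ extends $\Cum_{\rho}$ if and
only if
\begin{equation}
f(G_{\rho}(\zeta))=\zeta G_{\rho}(\zeta)-1,\qquad \zeta\in\C\setminus\R. \label{global}
\end{equation}
The reflection of $\rho$ has Cauchy transform $-G_{\rho}(-\zeta)$, so by
\eqref{global} its cumulant transform is $f(-z)$. Hence $\mu\in I_{s}^{\boxplus}$
if and only if $\Cum_{\mu}$ extends to an even element of $\cL$. By Lemma
\ref{even} and its proof, these elements are exactly the functions $g(z^{2})$ with
$g\in\cL_{+}$, and the L\'evy measures are related as stated.

It remains to check that the law $\sigma$ with cumulant transform $g\in\cL_{+}$ is
carried by $\R_{+}$. Formula \eqref{RLK} shows that $\operatorname{Im}g\leq0$ on
$\C^{-}$. For $\zeta\in\C^{+}$, \eqref{global} then gives
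\[
\int_{\R}\frac{\operatorname{Im}\zeta}{|\zeta-x|^{2}}\,x\,\sigma(\dx)
=-\operatorname{Im}\big(\zeta G_{\sigma}(\zeta)-1\big)
=-\operatorname{Im}g(G_{\sigma}(\zeta))\geq0 .
\]
By Stieltjes inversion, $x\,\sigma(\dx)$ is a positive measure. Thus
$\sigma\in\cP_{+}$.
\end{proof}

\begin{remark}
In \cite{PAS12} the relation is written $\nu_{\sigma}=2\nu_{\mu}^{(2)}$, which is
correct when only the restriction of $\nu_{\mu}$ to $(0,\infty)$ is pushed forward.
For the image of the whole measure there is no factor $2$, as in \cite{Ki26}. For
example, $\nu_{\mu}=\delta_{-1}+\delta_{1}$ with $a=b=0$ gives
$\Cum_{\mu}(z)=2z^{2}/(1-z^{2})$, so that $\nu_{\sigma}=2\delta_{1}=\nu_{\mu}^{(2)}$.
\end{remark}

\section*{Symbols}

\noindent
$\cP,\ \cP_{+},\ \cP_{s}$ : all, positive and symmetric laws on $\R$.\newline
$I^{\boxplus},\ I_{s}^{\boxplus},\ I_{r+}^{\boxplus}$ : free infinitely divisible
laws, the symmetric ones, and the free regular ones.\newline
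$G_{\rho},\ \Cum_{\rho},\ S_{\rho}$ : the Cauchy, free cumulant and $S$-transforms
of $\rho$.\newline
$\cL,\ \cL_{+}$ : the functions of the forms \eqref{LK} and \eqref{RLK}.\newline
$\nu^{(2)}$ : the image of $\nu$ under $x\mapsto x^{2}$.\newline
$\w$ : the standard Wigner distribution.

\end{document}
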